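# A short proof that ℓ^p-pseudofunctions give a correspondence crossed product functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok, Samei, Siebenand and Skalski proved that ℓ^p-pseudofunctions define a correspondence crossed product functor, that the functor is independent of the faithful representation of the coefficients, and that it extends the Samei–Wiersma group C\*-algebra. We give a short elementary proof of all three statements. The last two follow from one inequality for finite matrices, proved by convex separation in $\mathbb R^{2n}$ and Jensen's inequality. The proof also gives the optimal constant for the underlying isomorphism of Banach algebras.

## 1. The theorem

Let $G$ be a discrete group, let $1<p<\infty$, and let $1/p+1/q=1$. The construction below is symmetric in $p$ and $q$, so **we assume $1<p\le 2$ without loss of generality**. Representations are \*-representations on Hilbert spaces and may be degenerate. Nothing is assumed to be unital or separable.

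For a matrix $S$ over $B(H)$ indexed by a set $I$, write $\|S\|_p$ for its operator norm on $\ell^p(I;H)$. By duality and the density of finitely supported vectors,
$$
\|S\|_q=\|S^*\|_p,\qquad \|S\|_p=\sup_{F\subseteq I\text{ finite}}\big\|(S_{st})_{s,t\in F}\big\|_p. \tag{1}
$$

Let $(A,\alpha)$ be a $G$-C\*-algebra. Let $A[G]$ be the \*-algebra of finite sums $f=\sum_s f(s)u_s$, where $u_sau_s^*=\alpha_s(a)$. The regular representation of $f$ is given by the matrix
$$
T_f=\big(\alpha_{s^{-1}}(f(st^{-1}))\big)_{s,t\in G},\qquad T_{fh}=T_fT_h,\quad T_{f^*}=T_f^*.
$$
For a representation $\pi$ of $A$, applied entrywise, put
$$
N_\pi(f)=\max\{\|\pi(T_f)\|_p,\ \|\pi(T_f)\|_q\},\qquad N(f)=\sup_\pi N_\pi(f)\le\sum_s\|f(s)\|.
$$

The Banach \*-algebra $\mathrm{PF}_p^*(G;A)$ is the completion of $A[G]$, or equivalently of $\ell^1(G;A)$, for $N$. For faithful $\pi$, the completion for $N_\pi$ is $\mathrm{PF}_{p,\pi}^*(G;A)$. When $A=\mathbb C$ acts on $H=\mathbb C$, the latter is the algebra $\mathrm{PF}_p^*(G)$ of Samei and Wiersma [SW]. Finally,
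$$
A\rtimes_{\mathrm{PF}_p}G=C^*(\mathrm{PF}_p^*(G;A))
$$
is the enveloping C\*-algebra. We denote its norm by $\|\cdot\|_*$, so $\|f\|_*\le N(f)$.

A *crossed product functor* assigns to each $A$ a completion of $A[G]$ in a C\*-norm between the reduced and universal norms, such that $f\mapsto\varphi\circ f$ extends to the completions for every equivariant \*-homomorphism $\varphi$. It is a *correspondence functor* if $f\mapsto\varphi\circ f$ extends to a completely positive map for every equivariant completely positive $\varphi$. This is one of several equivalent definitions [BEW, Theorem 4.9]. The other two listed in [KSSS] are checked directly in Remark 4.

Let $g$ be a standard complex Gaussian variable, so $\mathbb E|g|^2=1$. Put
$$
\gamma=(\mathbb E|g|^p)^{1/p}=\Gamma(1+p/2)^{1/p}.
$$
Then $1\le\gamma^{-1}\le 1/\Gamma(3/2)<1.13$.

**Theorem.**

**(a)** $A\mapsto A\rtimes_{\mathrm{PF}_p}G$ is a correspondence crossed product functor.

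**(b)** For every faithful representation $\pi$ of $A$,
$$N_\pi\le N\le\gamma^{-1}N_\pi .$$
Hence the identity of $A[G]$ extends to an isomorphism $\mathrm{PF}^*_{p,\pi}(G;A)\cong \mathrm{PF}^*_p(G;A)$ and to an isometric isomorphism of the enveloping C\*-algebras. If $\pi\cong\pi^{\oplus\infty}$, then $N_\pi=N$.

**(c)** $\mathrm{PF}_p^*(G;\mathbb C)=\mathrm{PF}_p^*(G)$ isometrically. Hence $\mathbb C\rtimes_{\mathrm{PF}_p}G=C^*(\mathrm{PF}_p^*(G))$.

### Previous work

Apart from the value of the constant, this theorem is due to Krajczok, Samei, Siebenand and Skalski. It is [KSSS, Theorem A] together with its Banach algebra refinements. Theirs is the only earlier proof I know.

- For (b), they use Kahane's inequality, a reduction to the separable case, and Voiculescu's theorem. Their constant is unbounded as $p\to1$.
- For (c), they remove the constant by a tensor power argument involving the Chevet–Saphar tensor product.
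- For (a), they use Riesz–Thorin interpolation, Arveson's extension theorem, and the correspondence property of the universal crossed product.

In a different setting, Wang, Xie, Yu and Zhu [WXYZ, Theorem 3.7] bound amplifications of operators on $\ell^p(X;H)$ using Grothendieck's inequality.

### What is new

The proof below uses none of these tools. Parts (b) and (c) are both immediate from Lemma 2, which concerns finite matrices and involves no group. Part (a) is proved independently, by treating all completely positive maps at once. Section 4, which is not needed for the theorem, shows that $\gamma^{-1}$ is optimal. In particular, the Banach algebra isomorphism in (b) need not be isometric.

The ingredients are classical. Gaussian averaging goes back to Marcinkiewicz and Zygmund [MZ]. The separation step is the usual argument for approximating states by convex combinations of vector states [D, §3.4]. Pulling back positive functionals, as in Lemma 3, is also used in [KSSS] for compressions by projections.

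Beyond basic C\*-algebra theory we use only two textbook facts.

- **Stinespring** [BO, §§1.5, 2.2]. A completely positive contraction $A\to B(K)$ has the form $V^*\rho(\cdot)V$, with $\rho$ a representation and $\|V\|\le1$.
- **GNS** [D, §2.4]. On a Banach \*-algebra with isometric involution and a contractive approximate identity, a bounded positive functional $\psi$ has the form $\langle\zeta,\rho(\cdot)\zeta\rangle$, with $\rho$ a representation and $\|\zeta\|^2=\|\psi\|$.

## 2. Proof of (b) and (c)

Let $g_1,g_2,\dots$ be independent copies of $g$. Recall that $\sum_k c_kg_k$ has the same law as $(\sum_k|c_k|^2)^{1/2}g$.

**Lemma 1.** Let $z_1,\dots,z_m$ be vectors in a Hilbert space $H$. Put $Z=\sum_k g_kz_k$ and $v=\sum_k\|z_k\|^2$. Then
$$
\gamma^pv^{p/2}\le\mathbb E\|Z\|^p\le v^{p/2}.
$$
The first inequality is an equality if $\dim H=1$.

*Proof.* We may assume $v=1$. Since $\mathbb E\|Z\|^2=1$ and $x\mapsto x^{p/2}$ is concave, the second inequality is Jensen's.

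In an orthonormal basis of the span of the $z_k$, the coordinates of $Z$ are $\sqrt{t_j}\,h_j$, where $\sum_j t_j=1$ and each $h_j$ has the law of $g$. The $h_j$ need not be independent. By concavity again,
$$
\|Z\|^p=\Big(\sum_j t_j|h_j|^2\Big)^{p/2}\ge\sum_j t_j|h_j|^p,
$$
with equality if there is only one term. Take expectations. ∎

**Lemma 2.** Let $\pi:A\to B(H)$ and $\sigma:A\to B(K)$ be representations of a C\*-algebra, with $\pi$ faithful. For every $T\in M_n(A)$,
$$
\|\sigma(T)\|_p\le\gamma^{-1}\|\pi(T)\|_p.
$$
The factor $\gamma^{-1}$ can be omitted if $\dim H=1$ or if $\pi\cong\pi^{\oplus\infty}$.

*Proof.* Restricting the representations to their essential subspaces changes neither norm. If $A$ has no unit, adjoin one and extend both representations unitally. Then $\pi$ stays faithful, because $1_H$ was not in its range. So we may assume that $A$, $\pi$ and $\sigma$ are unital.

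For $\eta\in H^n$, record the squared lengths of the input and output coordinates:
$$
w_\pi(\eta)=\Big(\big(\|\eta_i\|^2\big)_{i\le n},\ \big(\|(\pi(T)\eta)_i\|^2\big)_{i\le n}\Big)\in\mathbb R_+^{2n}.
$$
Define $w_\sigma(\xi)$ for $\xi\in K^n$ in the same way. Let $\mathcal C$ be the convex cone of finite sums of vectors $w_\pi(\eta)$.

*Step 1: every $w_\sigma(\xi)$ lies in the closure of $\mathcal C$.* Let $L(a,b)=\sum_i(\lambda_ia_i+\mu_ib_i)$ be a real linear functional that is nonnegative on $\mathcal C$. Put
$$
R=\operatorname{diag}(\lambda)+T^*\operatorname{diag}(\mu)\,T\in M_n(A).
$$
Then $\langle\eta,\pi(R)\eta\rangle=L(w_\pi(\eta))\ge0$ for all $\eta$. Since $\pi$ is faithful, $R\ge0$. Therefore $L(w_\sigma(\xi))=\langle\xi,\sigma(R)\xi\rangle\ge0$. The separation theorem in $\mathbb R^{2n}$ gives the claim.

*Step 2: every $(a,b)\in\mathcal C$ satisfies*
$$
\gamma^p\sum_i b_i^{p/2}\le\|\pi(T)\|_p^p\sum_i a_i^{p/2}. \tag{2}
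$$
Write $(a,b)=\sum_{k=1}^m w_\pi(\eta^k)$ and put $X=\sum_k g_k\eta^k$. Apply Lemma 1 to each coordinate of $\pi(T)X$ and of $X$:
$$
\gamma^p\sum_i b_i^{p/2}
\le\mathbb E\|\pi(T)X\|_p^p
\le\|\pi(T)\|_p^p\;\mathbb E\|X\|_p^p
\le\|\pi(T)\|_p^p\sum_i a_i^{p/2}.
$$

By continuity, (2) holds at $w_\sigma(\xi)$. There it says $\gamma\|\sigma(T)\xi\|_p\le\|\pi(T)\|_p\|\xi\|_p$, as required.

If $\dim H=1$, then $\mathbb E\|X\|_p^p=\gamma^p\sum_i a_i^{p/2}$, so $\gamma^p$ cancels in Step 2. If $\pi\cong\pi^{\oplus\infty}$, placing the $\eta^k$ in different summands shows that each point of $\mathcal C$ is a single $w_\pi(\eta)$. So (2) again holds without $\gamma^p$. ∎

**Proof of (b) and (c).** Apply Lemma 2 to the finite corners of $T_f$ and $T_f^*$. By (1), we get $N_\sigma(f)\le\gamma^{-1}N_\pi(f)$ for every representation $\sigma$. Hence $N_\pi\le N\le\gamma^{-1}N_\pi$.

In the two special cases of Lemma 2 we get $N=N_\pi$. The case $A=H=\mathbb C$ is (c).

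Finally, equivalent norms give the same completed \*-algebra, hence the same representations and the same enveloping C\*-norm. ∎

## 3. Proof of (a)

**The norm is intermediate.** Let $S$ be a finite matrix over $B(H)$. The $\ell^2$ and $\ell^p$ norms on $H^n$ are equivalent, so they give $S^*S$ the same spectral radius. Thus
$$
\|S\|_2^2=\operatorname{spr}(S^*S)\le\|S^*\|_p\,\|S\|_p.
$$
Apply this to the finite corners of $\pi(T_f)$, with $\pi$ faithful. By (1), the reduced norm satisfies $\|f\|_r=\|\pi(T_f)\|_2\le N(f)$. So the regular representation extends to $\mathrm{PF}_p^*(G;A)$, and $\|f\|_r\le\|f\|_*$. Also $\|f\|_*\le\|f\|_u$, since the universal norm is the largest C\*-seminorm on $A[G]$.

For functoriality we use the following observation.

**Lemma 3.** Let $\Phi:A[G]\to B[G]$ be linear and bounded for the norms $N$. Suppose that each $\Phi(f^*f)$ is a sum of elements $h^*h$ with $h\in B[G]$. Then $\Phi$ is bounded for the norms $\|\cdot\|_*$.

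*Proof.* Scale $\Phi$ so that $N(\Phi f)\le N(f)$. An approximate unit of $A$ gives a contractive approximate identity of $\mathrm{PF}_p^*(G;A)$, because $N$ is dominated by the $\ell^1$ norm.

For any state $\omega$ of $B\rtimes_{\mathrm{PF}_p}G$, the functional $\omega\circ\Phi$ extends to a positive functional of norm at most $1$ on $\mathrm{PF}_p^*(G;A)$. By GNS, $|\omega(\Phi f)|\le\|f\|_*$. Therefore
$$
\|\Phi f\|_*\le2\sup_\omega|\omega(\Phi f)|\le2\|f\|_*.\qquad ∎
$$

**Completely positive maps descend.** Let $\varphi:A\to B$ be equivariant and completely positive, and put $\Phi f=\varphi\circ f$. We may assume $\|\varphi\|\le1$. We check the two hypotheses of Lemma 3.

For a representation $\sigma$ of $B$, write $\sigma\circ\varphi=V^*\rho(\cdot)V$ by Stinespring. Equivariance gives $T_{\Phi f}=\varphi(T_f)$, so
$$
\sigma(T_{\Phi f})=\operatorname{diag}(V^*)\,\rho(T_f)\,\operatorname{diag}(V).
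$$
Hence $N_\sigma(\Phi f)\le N_\rho(f)$, and $N(\Phi f)\le N(f)$.

Next take $f_1,\dots,f_m\in A[G]$, all supported in a finite set $F$. The matrix with entries $\varphi(f_i(s)^*f_j(t))$, indexed by $\{1,\dots,m\}\times F$, is positive over $B$. Taking its square root, we can write
$$
\varphi(f_i(s)^*f_j(t))=\sum_k b_{k,is}^*\,b_{k,jt},\qquad b_{k,is}\in B.
$$
Put $h_{ki}=\sum_{s\in F} b_{k,is}u_s$. Equivariance gives $\Phi(u_s^*au_t)=u_s^*\varphi(a)u_t$, so
$$
\Phi(f_i^*f_j)=\sum_{s,t\in F}u_s^*\,\varphi(f_i(s)^*f_j(t))\,u_t=\sum_k h_{ki}^*h_{kj}. \tag{3}
$$

By the case $m=1$ and Lemma 3, $\Phi$ extends to a bounded map
$$A\rtimes_{\mathrm{PF}_p}G\to B\rtimes_{\mathrm{PF}_p}G.$$
Every positive matrix over a C\*-algebra is a sum of matrices of the form $(x_i^*x_j)_{i,j}$. So (3) and density show that the extension is completely positive.

If $\varphi$ is a \*-homomorphism, so is the extension. Compatibility with identities, with composition, and with the canonical maps
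$$A\rtimes_uG\to A\rtimes_{\mathrm{PF}_p}G\to A\rtimes_rG$$
holds on $A[G]$, hence everywhere. This proves (a) and completes the proof of the theorem. ∎

The next two remarks are not needed above. They match the remaining conventions of [KSSS].

**Remark 4 (the other definitions).** The hereditary subalgebra property says that $\iota:B\rtimes_{\mathrm{PF}_p}G\to A\rtimes_{\mathrm{PF}_p}G$ is injective for every invariant hereditary subalgebra $B\subseteq A$. The projection property is the special case of a corner. Both follow from Lemma 3 without appeal to [BEW].

Fix $y\in B[G]$ and put $\Phi f=y^*fy$ for $f\in A[G]$. This lies in $B[G]$ because $BAB\subseteq B$. A faithful representation of $A$ restricts to one of $B$, so by (b) the two norms $N$ are equivalent on $B[G]$. Thus $\Phi$ is $N$-bounded.

If $fy=\sum_s c_su_s$, then $(c_s^*c_t)$ is a positive matrix over $B$. As in (3), $\Phi(f^*f)$ is a sum of elements $h^*h$ with $h\in B[G]$. So $\Phi$ extends to the C\*-completions, and $\Phi(\iota(x))=y^*xy$. If $\iota(x)=0$, letting $y$ run through an approximate identity gives $x=0$.

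**Remark 5 (\*-semisimplicity).** The entries of $T_f$ have norm at most $\|f\|_r\le N(f)$. By continuity, $T_x$ is therefore defined for every $x\in\mathrm{PF}_p^*(G;A)$, and $N(x)$ is given by the same formula as before. If $x$ vanishes in $A\rtimes_rG$, then $T_x=0$, so $x=0$. Thus $\mathrm{PF}_p^*(G;A)$ embeds in its enveloping C\*-algebra.

## 4. The constant is optimal

For $p=2$ the constant is $1$. For $p<2$ we adapt the classical extremal example for the little Grothendieck theorem (see [P, §5]).

**Proposition 6.** Let $1<p<2$ and let $G$ be infinite. Let $A$ be the compact operators on $\ell^2$ with the trivial action, and let $\pi$ be the identity representation. Then
$$
\sup_{0\ne f\in A[G]}\frac{N(f)}{N_\pi(f)}=\gamma^{-1}.
$$

*Proof.* Let $(e_i)$ be the standard basis of $\ell^2$, and fix $d$. Choose a sequence $(v_i)$ equidistributed in the unit sphere of $\mathbb C^d=\operatorname{span}(e_1,\dots,e_d)$, and distinct elements $s_i\in G$. Put
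$$
a_ix=\langle v_i,x\rangle e_i,\qquad f_n=\sum_{i\le n}a_iu_{s_i},
$$
with inner products linear in the second variable.

Let $m_d$ be the mean of $|\langle v,e_1\rangle|^p$ over the sphere. Polar coordinates for a standard Gaussian vector in $\mathbb C^d$ give
$$m_d=\gamma^p\,\Gamma(d)/\Gamma(d+p/2).$$
Equidistribution and equicontinuity give
$$
\sup_{\|x\|\le1}\sum_{i\le n}|\langle v_i,x\rangle|^p=n\,(m_d+o(1))\qquad(n\to\infty). \tag{4}
$$

Since the $e_i$ are orthonormal,
$$
\|(\pi(T_{f_n})\xi)(t)\|^2=\sum_{i\le n}|\langle v_i,\xi(s_i^{-1}t)\rangle|^2. \tag{5}
$$
Raise (5) to the power $p/2$, use subadditivity of $x\mapsto x^{p/2}$, and sum over $t$. By (4), this gives $\|\pi(T_{f_n})\|_p^p\le n(m_d+o(1))$. The triangle inequality in $\ell^{q/2}(G)$, applied to (5), gives $\|\pi(T_{f_n})\|_q\le\sqrt n$. Since $n^{p/2}=o(n)$,
$$
N_\pi(f_n)^p\le n\,(m_d+o(1)).
$$

Now let $\sigma=\pi\otimes1_{\mathbb C^d}$. Let $\xi$ be supported at the identity of $G$, with value the unit vector $d^{-1/2}\sum_{k\le d}e_k\otimes e_k$. Then $(\sigma(T_{f_n})\xi)(s_i)$ has norm $d^{-1/2}$ for each $i\le n$. So $N(f_n)^p\ge n\,d^{-p/2}$.

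Letting $n\to\infty$, the $p$-th power of the supremum is at least
$$
\frac1{d^{p/2}m_d}=\gamma^{-p}\,\frac{\Gamma(d+p/2)}{d^{p/2}\,\Gamma(d)}.
$$
This tends to $\gamma^{-p}$ as $d\to\infty$. The opposite inequality is part (b) of the theorem. ∎
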